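\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}

\title[Singular-hyperbolic attractors: a direct proof]
{A direct proof that singular-hyperbolic attractors are chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

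\begin{abstract}
Araujo, Pacifico, Pujals and Viana showed that a singular-hyperbolic attractor of a three-dimensional flow is expansive and, when the flow is $C^2$, carries a unique physical measure. This measure is hyperbolic, describes almost every orbit in the topological basin, and is a $u$-Gibbs state. We give a short proof of these facts by following curves transverse to the flow and the area they span with the vector field. The proof uses no global cross-section, quotient map, linearization or entropy theory, and no estimate on the rate of recurrence to the singularities.
\end{abstract}

\maketitle

\section{Introduction}

The Lorenz attractor \cite{Lo63,Tu02} is not uniformly hyperbolic, because its regular orbits accumulate on an equilibrium. Morales, Pacifico and Pujals \cite{MPP04} identified the structure that it shares with every robust singular attractor in dimension three: one direction is contracted, and area is expanded in a complementary plane. Araujo, Pacifico, Pujals and Viana \cite{APPV} then proved that this structure forces two kinds of chaotic behavior. Distinct orbits separate, and almost all orbits have the same statistics, given by a hyperbolic measure.

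Their argument passes from the flow to a return map on adapted cross-sections, then to a piecewise expanding map of the interval, and back. Here we obtain the same conclusions by working with the flow itself. We first state the results, and then compare the proof with the existing ones.

\subsection{Singular-hyperbolic attractors}

Let $M$ be a closed Riemannian $3$-manifold with volume $m$, and let $X$ be a $C^1$ vector field with flow $X_t$. A compact invariant set $\Lambda$ is an \emph{attractor} if $\Lambda=\bigcap_t X_t(U)$ for some forward invariant open set $U$, and $\Lambda=\omega(z_*)$ for some regular point $z_*$. Its \emph{topological basin} is $W^s(\Lambda)=\{x:\omega(x)\subset\Lambda\}$.

\begin{definition}
The attractor $\Lambda$ is \emph{singular-hyperbolic} if its singularities are hyperbolic and there are a continuous invariant splitting $T_\Lambda M=E^s\oplus E^{cu}$, with $\dim E^s=1$, and constants $C,\lambda>0$ such that the three quantities
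\[
\|DX_t|E^s_x\|,\qquad
\|DX_t|E^s_x\|\cdot\|(DX_t|E^{cu}_x)^{-1}\|,\qquad
|\det(DX_t|E^{cu}_x)|^{-1}
\]
are at most $Ce^{-\lambda t}$ for all $x\in\Lambda$ and $t\ge0$.
\end{definition}

From now on $\Lambda$ denotes such an attractor.

\subsection{Expansiveness}

Following Komuro \cite{Ko84}, call $\Lambda$ \emph{expansive} if each $\varepsilon>0$ admits a $\delta>0$ with the following property. Whenever $x,y\in\Lambda$ and an increasing continuous surjection $h:\R\to\R$ satisfy
\begin{equation}\label{e.shadow}
\dist(X_t(x),X_{h(t)}(y))\le\delta\quad\text{for all }t\in\R,
\end{equation}
there is $t_0$ with $X_{h(t_0)}(y)\in X_{[t_0-\varepsilon,t_0+\varepsilon]}(x)$.

\begin{maintheorem}\label{t.A}
Every singular-hyperbolic attractor of a $C^1$ vector field is expansive.
\end{maintheorem}

\subsection{The physical measure}

The \emph{basin} $B(\mu)$ of an invariant probability $\mu$ consists of the points $x$ whose time averages $\frac1T\int_0^T\delta_{X_t(x)}\,dt$ converge weakly to $\mu$. The measure is \emph{physical} if $m(B(\mu))>0$. It is \emph{hyperbolic} if its Oseledets splitting is $E^s\oplus\R X\oplus F$, with negative, zero and positive exponent respectively.

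\begin{maintheorem}\label{t.B}
If the flow is $C^2$, then exactly one physical measure $\mu$ is supported in $\Lambda$. It is ergodic and hyperbolic, and $B(\mu)=W^s(\Lambda)$ up to a set of zero volume.
\end{maintheorem}

\subsection{The $u$-Gibbs property}

By Pesin's unstable manifold theorem \cite{BP07}, for $x$ in an invariant set of full $\mu$-measure the points whose past orbits approach that of $x$ exponentially fast form an immersed curve $W^{uu}(x)$. Its saturation by the flow is the center-unstable surface $W^u(x)$. We need this theorem only to formulate the next result.

\begin{maintheorem}\label{t.C}
The conditional measures of $\mu$ along the surfaces $W^u$, and along the curves $W^{uu}$, are absolutely continuous. Moreover $\supp\mu=\Lambda$.
\end{maintheorem}

For a $C^2$ diffeomorphism, absolute continuity along unstable manifolds implies that the entropy is the integrated sum of the positive exponents \cite{LS82}. So we also recover the entropy formula of \cite{APPV},
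\[
h_\mu(X_1)=\int\log\|DX_1|F\|\,d\mu .
\]
One further clause in the third theorem of \cite{APPV} is not proved here, namely a uniform upper bound for the conditional densities. Remark~\ref{r.density} explains why such a bound should not be expected in general.

\subsection{Relation to earlier proofs}

The return map method of \cite{APPV} was developed further by Araujo and Cerqueira \cite{AC23} for expansiveness, and by Araujo and Melbourne \cite{AM19} for physical measures. Two other routes are known, and both reach more general settings than ours. Pacifico, Yang, Yang and Zheng \cite{PYYZ} prove expansiveness of multi-singular hyperbolic sets, using scaled sectional Poincar\'e maps and fake foliations. Leplaideur and Yang \cite{LeY17}, and Crovisier, Yang and Zhang \cite{CYZ20}, first find a measure satisfying the entropy formula. The passage from there to a physical measure rests on the Ledrappier--Young theorem \cite{LY85} and on Pesin theory.

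For Theorem~\ref{t.A} we keep three ideas of \cite{APPV}: the reduction to forward orbits along stable manifolds, the expansion of a curve joining two orbits, and the separation of orbits that pass on opposite sides of a singularity. The global constructions are replaced by an extremal argument. Among all short curves joining two orbits that stay close we take one of nearly maximal flux, and we double its flux.

For Theorem~\ref{t.B} we push forward length on a curve at hyperbolic times, in the manner of Pesin and Sinai \cite{PS82} and Alves, Bonatti and Viana \cite{ABV00}, and we finish with Hopf's argument. Distances are measured in units of $|X|$. This scaling is due to Liao (see \cite{GY18}), and Pliss times for it appear in \cite{PYY}. The use of the direction $X/|X|$ to compactify the regular set comes from Li, Gan and Wen \cite{LGW05}; see also the blow-up in \cite{CY17}, and the lifted curves in \cite{Bu24}. Controlling distortion by a sum of derivatives is familiar from one-dimensional dynamics \cite{Ts93}.

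The usual obstacle to this scheme is that the curves may collapse onto a singularity. In \cite{ASS} it is handled by a slow recurrence hypothesis. Our main observation is that Poincar\'e recurrence suffices. Along a collapsing curve the direction $X/|X|$ takes values that are not eigenvectors of the singularity, and no invariant measure charges such directions. As a result, the only facts we quote from hyperbolic theory for Theorems~\ref{t.A} and~\ref{t.B} are the existence and the absolute continuity of uniformly contracted stable manifolds.

Section~\ref{s.prelim} introduces $u$-curves and describes the flow near the singularities. Section~\ref{s.exp} proves Theorem~\ref{t.A}. Section~\ref{s.phys} derives Theorem~\ref{t.B} from a proposition on averaged iterates of a curve, which is proved in Section~\ref{s.times}. Section~\ref{s.ac} proves Theorem~\ref{t.C}.

\section{Stable manifolds, $u$-curves and singularities}\label{s.prelim}

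This section collects the tools shared by the two proofs. The letter $C$ denotes a large constant that may change from line to line. Note that $X\in E^{cu}$ on $\Lambda$: the $E^s$-component of $X$ is invariant and bounded, so it cannot be expanded by the backward flow and must vanish.

\subsection{Strong-stable manifolds}

We use the following classical facts. Both involve only leaves through points of $\Lambda$.

\begin{enumerate}
\item[(S1)] (\cite{HPS77}) Through each $x\in\Lambda$ passes an injectively immersed $C^1$ curve $W^{ss}(x)$, tangent to $E^s_x$ at $x$. Two of these curves are equal or disjoint, and the flow permutes them. The arc $W^{ss}_{loc}(x)$ of a fixed small radius around $x$ depends continuously on $x$ in the $C^1$ topology. For $t\ge0$, the map $X_t$ multiplies lengths in this arc by at most $Ce^{-\lambda' t}$, where $\lambda'>0$.
\item[(S2)] (\cite{PuS72}, \cite[Section 8.6]{BP07}; see also \cite[Section 6]{AM19}) If the flow is $C^2$, the holonomy along these arcs between two $C^1$ discs transverse to them sends sets of zero area to sets of zero area.
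\end{enumerate}

\subsection{The flux of a $u$-curve}

The derivative $DX_t$ acts on the compact bundle $G$ of tangent $2$-planes. Let $\hat\Lambda=\{E^{cu}_x:x\in\Lambda\}\subset G$. Multiplying $X$ by a positive constant does not affect the theorems.

\begin{lemma}\label{l.planes}
After $X$ is multiplied by a large constant, $\hat\Lambda$ has arbitrarily small open neighborhoods $\cU\subset G$ such that
\begin{enumerate}
\item $DX_t(\cU)\subset\cU$ for $t\ge0$, and $DX_t(\cU)$ approaches $\hat\Lambda$ uniformly as $t\to\infty$;
\item $|\det(DX_1|P)|>4$ for $P\in\cU$;
\item on $\cU$, the derivative of $P\mapsto DX_1(P)$ along the fibers of $G$ has norm less than $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Planes near $E^{cu}_x$ are graphs of linear maps $L:E^{cu}_x\to E^s_x$, and $DX_T$ acts on them by $L\mapsto DX_T\circ L\circ(DX_T|E^{cu}_x)^{-1}$. So for large $T$ the map $X_T$ satisfies (2) and (3) on $\hat\Lambda$, and hence nearby. Replace $X$ by $TX$.

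Let $\cN$ be a small compact neighborhood of $\hat\Lambda$. A plane whose whole past lies in $\cN$ is based at a point of $\Lambda$, and by (3) it equals $E^{cu}$. Thus the compact sets $\cN_R=\bigcap_{0\le t\le R}DX_t(\cN)$ decrease to $\hat\Lambda$. Fix $R$ with $\cN_R\subset\inte\cN$, and let $\cU$ be the set of planes that stay in $\inte\cN$ for $0\le t\le R$. Such a plane never reaches $\partial\cN$ later, since at the first such time it would lie in $\cN_R$. This gives (1).
\end{proof}

We fix $\cU$ so small that any plane of $\overline\cU$ based at a point $x\in\Lambda$ is transverse to $E^s_x$ and makes an angle less than $\pi/4$ with $E^{cu}_x$.

\begin{definition}
A \emph{$u$-curve} is a $C^1$ map $\gamma$ from a compact interval to $M$ such that $X(\gamma(s))$ and $\gamma'(s)$ span a plane of $\cU$ for every $s$. Its \emph{flux} is $\Phi(\gamma)=\int|X(\gamma)\wedge\gamma'|\,ds>0$.
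\end{definition}

Given a $C^1$ function $\tau\ge0$, put $\gamma^\tau(s)=X_{\tau(s)}(\gamma(s))$. Since $(\gamma^\tau)'=DX_\tau\gamma'+\tau'X$, we have
\begin{equation}\label{e.wedge}
X(\gamma^\tau)\wedge(\gamma^\tau)'=DX_\tau X(\gamma)\wedge DX_\tau\gamma' ,
\end{equation}
where $\tau'$ no longer appears. By Lemma~\ref{l.planes}, $\gamma^\tau$ is again a $u$-curve, and there is a constant $T_0>0$ such that
\begin{equation}\label{e.double}
\Phi(\gamma^\tau)\ge2\,\Phi(\gamma)\quad\text{whenever }\tau\ge T_0 .
\end{equation}

\subsection{Boxes around the singularities}\label{s.boxes}

Let $\sigma\in\Lambda$ be a singularity. We recall the well-known reason why $DX(\sigma)$ has real eigenvalues
\begin{equation}\label{e.eigen}
\lambda_{ss}<\lambda_s<0<\lambda_u .
\end{equation}
Area expansion gives $\sigma$ a nontrivial unstable manifold, which lies in $\Lambda$. So the orbit of $z_*$ leaves a small ball around $\sigma$ infinitely often, and returns arbitrarily close to $\sigma$. Its entry points accumulate on a regular point $p\in\Lambda\cap W^s(\sigma)$. The iterates of $X(p)\in E^{cu}_p$ tend to zero, so $E^{cu}_\sigma$ is not expanded in all directions. Hence its eigenvalues are $\lambda_s<0<\lambda_u$, and domination gives $\lambda_{ss}<\lambda_s$.

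Take a smooth chart $(q^s,q^u)\in\R^2\times\R$ at $\sigma$ in which $DX(\sigma)$ is diagonal. The local stable manifold is a $C^1$ graph $q^u=\chi(q^s)$ with $D\chi(0)=0$. Put $u=q^u-\chi(q^s)$. Its derivative along the flow, $\dot u=X^u-D\chi(q^s)X^s$, vanishes where $u=0$, and $\partial\dot u/\partial q^u$ is close to $\lambda_u$. Therefore $\dot u=(\lambda_u+o(1))u$ near $\sigma$.

Let $B_\sigma=\{|q^s|\le\rho_0,\ |u|\le\rho_0\}$ with $\rho_0$ small, so that these boxes are disjoint and $X$ points inward along $|q^s|=\rho_0$. Rescale $u$ so that its range in $B_\sigma$ is $[-2,2]$. Then:
\begin{itemize}
\item an orbit in $B_\sigma$ with $u=0$ stays there and converges to $\sigma$;
\item along any other orbit $u$ keeps its sign and $|u|$ grows exponentially, until the orbit leaves the box through $|u|=2$;
\item the points whose whole past lies in $B_\sigma$ form the local unstable manifold, which meets $u=\pm1$ at a single point $q^\pm_\sigma\in\Lambda$.
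\end{itemize}
Choose $r>0$ smaller than every $|X(q_\sigma^\pm)|$, and such that the boxes cover $\{x\in\Lambda:|X(x)|\le r\}$. Every regular orbit of $\Lambda$ then meets the compact set
\[
K=\{x\in\Lambda:|X(x)|\ge r\}.
\]

\begin{lemma}\label{l.chord}
There are $\ell_0,C_0>0$ such that the ends of any orbit segment in $\Lambda$ of length $\ell\le\ell_0$ are at distance at least $\ell/C_0$.
\end{lemma}

\begin{proof}
By compactness, it suffices to find near each point of $\Lambda$ a Lipschitz function that increases along orbits at rate at least $|X|$. Near a regular point, take a suitable linear function in a chart. Near a singularity, take a large multiple of $|q^u|-|q^s|$. This function increases at rate at least $\lambda_u|q^u|+|\lambda_s||q^s|-o(|q|)$, while $|X(q)|\le C|q|$.
\end{proof}

\section{Proof of expansiveness}\label{s.exp}

Say that $y$ \emph{$\delta$-follows} $x$ if $\dist(X_t(x),X_{h(t)}(y))\le\delta$ for all $t\ge0$, for some increasing continuous surjection $h:[0,\infty)\to[0,\infty)$. Let $\cG(\delta)$ be the set of $u$-curves $\gamma:[0,1]\to M$ of length at most $4\delta$ such that $\gamma(0)\in K$ and $\gamma(1)$ $\delta$-follows $\gamma(0)$.

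\begin{proposition}\label{p.empty}
The set $\cG(\delta)$ is empty for all small $\delta$.
\end{proposition}

We deduce the theorem from this proposition before proving it.

\subsection{Proof of Theorem~\ref{t.A}}

Assume \eqref{e.shadow} with $\delta$ small. If $x$ is a singularity, the orbit of $y$ never leaves its box, so $y=x$. Otherwise we move the origins of time so that $x\in K$ and $h(0)=0$. It is enough to show that $y=X_{t_1}(x)$ with $|t_1|\le C\delta$.

Let $w\in E^{cu}_x$ be a unit vector orthogonal to $X(x)$. The surface $(t,s)\mapsto X_t(\exp_x sw)$ is tangent to $E^{cu}_x$ at $x$. By transversality, which is uniform over $K$, the arc $W^{ss}_{loc}(y)$ meets this surface at a point $z=X_{t_1}(\exp_x s_1w)$. Here $|t_1|$, $|s_1|$ and the length of the stable arc $\alpha$ from $y$ to $z$ are at most $C\delta$. By (S1), $z$ $C\delta$-follows $x$. If $s_1\ne0$, then $s\mapsto X_{st_1}(\exp_x ss_1w)$ belongs to $\cG(C\delta)$, against Proposition~\ref{p.empty}. Hence $z=X_{t_1}(x)$, and so
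\begin{equation}\label{e.zy}
\dist(X_t(z),X_{h(t)}(y))\le C\delta\quad\text{for all }t\in\R .
\end{equation}

Suppose that $z\neq y$. Fix a small $\rho>0$, and let $\delta$ be much smaller than $\rho$. By (S1) there is a first $T>0$ at which $X_{-T}(\alpha)$ has length $\rho$. For $-T\le t\le0$, inequality \eqref{e.zy} gives $\dist(X_t(y),X_{h(t)}(y))\le2\rho$. Let $\ell(t)$ be the length of the orbit of $y$ between the times $t$ and $h(t)$. This function is continuous and vanishes at $0$. By Lemma~\ref{l.chord} it takes no value in $(2C_0\rho,\ell_0]$ on $[-T,0]$. Thus $\ell(-T)\le2C_0\rho$.

Two curves now start at $y'=X_{-T}(y)$: a strong-stable arc of length $\rho$, and an orbit segment of length at most $2C_0\rho$, tangent to $E^{cu}$. In exponential coordinates at $y'$, the $E^s_{y'}$-components of their far ends have sizes $\rho+o(\rho)$ and $o(\rho)$ as $\rho\to0$, uniformly in $y'$. But by \eqref{e.zy} these ends are $C\delta$-close. This contradiction shows that $y=z$. \qed

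\subsection{Doubling the flux}

We now prove Proposition~\ref{p.empty}. Suppose that $\cG(\delta_n)\ne\emptyset$ for a sequence $\delta_n\to0$. The flux is bounded on $\cG(\delta_n)$, so we can choose $\gamma_n\in\cG(\delta_n)$ with
\begin{equation}\label{e.max}
2\,\Phi(\gamma_n)>\sup\{\Phi(\gamma):\gamma\in\cG(\delta_n)\}.
\end{equation}
Let $h_n$ be the corresponding reparametrization. We pass to subsequences freely. In particular, we assume that the curves $\gamma_n$ shrink to a point $p\in K$.

For each fixed $T\ge0$ we have $h_n(T)\to T$. Otherwise, since $h_n(0)=0$, for every small $\varepsilon>0$ we would have $|h_n(t_n)-t_n|=\varepsilon$ with $t_n\le T$ along a subsequence. In the limit $X_\varepsilon(p)=p$, which is impossible because $p$ is regular.

\begin{lemma}\label{l.advance}
There are $C^1$ functions $\tau_n\ge T_0+1$, with $\tau_n(1)=h_n(\tau_n(0))$, such that the curves $\gamma_n^{\tau_n}$ shrink to a point $q\in\Lambda$ with $|X(q)|>r$.
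\end{lemma}

\begin{proof}
For $T>T_0+1$, let $\beta_n(s)$ be the image of $\gamma_n(s)$ after time $(1-s)T+sh_n(T)$. These $u$-curves shrink to $p'=X_T(p)$. If $|X(p')|>r$ for some such $T$, we are done.

Otherwise the orbit of $p$ eventually stays in one box $B_\sigma$. Choose $T$ so that $p'\in\inte B_\sigma$ and $u(p')=0$. Restrict $u$ to a small disc through $p'$ transverse to $X$, and extend it to a function $\bar u$ constant along the orbits of a flow box. Then $\bar u$ is a $C^1$ submersion near $p'$ with the same sign as $u$. Its zero set contains a piece of $W^{ss}_{loc}(p')$, so $\ker d\bar u(p')$ contains $E^s_{p'}$. Hence, near $p'$, the plane $\ker d\bar u$ is not in $\cU$. Since this plane contains $X$, it cannot contain $\beta_n'$. Therefore $\bar u\circ\beta_n$ is strictly monotone for large $n$.

In particular, $u$ does not vanish at both ends of $\beta_n$. Since $h_n$ is onto, there is a first $t_n>T$ at which $|u|=1$ at one of the two points
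\[
X_{t_n}(\gamma_n(0)),\qquad X_{h_n(t_n)}(\gamma_n(1)).
\]
Neither orbit has left $B_\sigma$ yet, and the two points are $\delta_n$-close. So the values $u_{n,0},u_{n,1}$ of $u$ at these points both tend to $1$, say. Then $u>0$ at both ends of $\beta_n$ and, by monotonicity, on all of $\beta_n$.

Let $\beta_n(s)$ flow until $u=(1-s)u_{n,0}+su_{n,1}$. The time needed is a $C^1$ function of $s$, because $\dot u>0$. Let $\tau_n(s)$ be the total time elapsed from $\gamma_n(s)$, so that $\tau_n(0)=t_n$ and $\tau_n(1)=h_n(t_n)$. The time spent in $B_\sigma$ tends to infinity uniformly in $s$, because $\beta_n$ shrinks to $p'$. So any accumulation point of the curves $\gamma_n^{\tau_n}$ has $u=1$ and has its whole past in $B_\sigma$. It must be $q^+_\sigma$.
\end{proof}

It remains to shorten these curves. Take flow box coordinates $(\xi_1,\xi_2,\xi_3)$ around $q$, orthonormal at $q$, in which $X$ is a constant multiple of $\partial_1$ and $E^{cu}_q$ is spanned by $\partial_1,\partial_2$. For large $n$, the choice of $\cU$ gives $|\xi_3'|<|\xi_2'|$ along $\gamma_n^{\tau_n}$. In particular $\xi_2$ is monotone along this curve.

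Replace $\xi_1(s)$ by the affine function with the same end values. This changes $\tau_n$ by $o(1)$ and keeps the ends fixed. In coordinates, the new curve has length at most
\[
|\xi_1(1)-\xi_1(0)|+2|\xi_2(1)-\xi_2(0)|\le(3+o(1))\delta_n .
\]
So for large $n$ its Riemannian length is at most $4\delta_n$. It starts in $K$, and its end $\delta_n$-follows its start. Thus it belongs to $\cG(\delta_n)$. By \eqref{e.double} its flux is at least $2\Phi(\gamma_n)$, which contradicts \eqref{e.max}. This proves Proposition~\ref{p.empty}. \qed

\section{Construction of the physical measure}\label{s.phys}

From now on the flow is $C^2$ and $f=X_1$. We write $|E|$ for the Lebesgue measure of a set $E\subset\R$. An \emph{unstable arc} is a $u$-curve $c:[-1,1]\to\Lambda$, tangent to $E^{cu}$, such that the length of $f^{-k}\circ c$ is $O(2^{-k})$ as $k\to\infty$. Measures on curves are Borel measures for the uniform topology.

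\begin{proposition}\label{p.arcs}
Let $\gamma:[0,1]\to M$ be a $C^2$ $u$-curve, and let $E\subset(0,1)$ be compact with $|E|>0$. Then the sequence $\frac1N\sum_{n<N}(f^n\circ\gamma)_*(\Leb|E)$ has an accumulation point $\mu_E$ such that
\begin{equation}\label{e.dom}
\mu_E\ \ge\ \eta:=\int c_*\Leb\,d\Pi(c)
\end{equation}
for some nonzero finite measure $\Pi$ concentrated on unstable arcs.
\end{proposition}

This is proved in Section~\ref{s.times}. Here we show that it implies Theorem~\ref{t.B}. We shall use twice the following consequence of the openness of $\cU$.

\begin{itemize}
\item[(F)] Each regular point of $\Lambda$ has arbitrarily small neighborhoods filled by parallel segments of a smooth chart that are $u$-curves. By Fubini's theorem, a Borel set containing almost every point of each segment has full volume in the neighborhood.
\end{itemize}

\subsection{Typical arcs}

Call an unstable arc $c$ \emph{typical for $\nu$} if $\nu$ is an ergodic probability for the flow and $c(s)\in B(\nu)$ for almost every $s$.

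In Proposition~\ref{p.arcs}, $\Pi$-almost every arc is typical for some $\nu$. Indeed, consider the points whose forward and backward time averages converge to a common ergodic measure. They form a flow-invariant set, which has full measure for every flow-invariant measure. Since $\mu_E$ is $f$-invariant, this applies to $\int_0^1(X_t)_*\mu_E\,dt$. So the set has full measure for $\mu_E$, and hence for $\eta$. Finally, the backward averages have the same limit at all points of an unstable arc.

\begin{lemma}\label{l.open}
If $c$ is typical for $\nu$, then $c(0)$ has an open neighborhood $O_c$ such that
\begin{enumerate}
\item every point of $O_c$ lies in $W^{ss}_{loc}(X_t(c(s)))$ for some $t$ and $s$;
\item for every $u$-curve $\beta$, almost every $s$ with $\beta(s)\in O_c$ satisfies $\beta(s)\in B(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\varepsilon$, the set $D=\{X_t(c(s)):|t|,|s|<\varepsilon\}$ is a $C^1$ disc contained in $\Lambda$ and tangent to $E^{cu}$. Almost all its points lie in $B(\nu)$. By (S1) and transversality, the open strong-stable arcs of radius $\varepsilon$ centered on $D$ are pairwise disjoint and vary continuously. Their union $O_c$ is open, by invariance of domain.

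If $\beta(s_0)\in O_c$, the points $X_t(\beta(s))$ with $(t,s)$ near $(0,s_0)$ form a $C^1$ disc in $O_c$. This disc is transverse to the stable arcs, by the choice of $\cU$ and because $\varepsilon$ is small. Points on one stable arc have the same forward averages. So by (S2) almost every point of the disc lies in $B(\nu)$. Since $B(\nu)$ is flow-invariant, (2) follows.
\end{proof}

By (F), the basin $B(\nu)$ has full volume in a neighborhood of $c(0)$. Given two typical arcs, the orbit of $z_*$ visits both of the resulting neighborhoods. So some $X_t$ maps an open piece of the first into the second, and the two basins intersect. Therefore \emph{all typical arcs are typical for the same measure}. We call it $\mu$. It is ergodic and supported in $\Lambda$.

\subsection{The basin}

We claim that almost every point of every $C^2$ $u$-curve $\gamma$ lies in $B(\mu)$. If not, apply Proposition~\ref{p.arcs} to a compact set $E$ of positive measure with $\gamma(E)\cap B(\mu)=\emptyset$. Choose a typical arc $c$ in the support of $\Pi$. Then $\mu_E(O_c)\ge\eta(O_c)>0$. As $O_c$ is open, some $f^n\circ\gamma$ sends a subset of $E$ of positive measure into $O_c$. This contradicts Lemma~\ref{l.open}(2).

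By the claim and (F), $B(\mu)$ has full volume in an open set $V$ containing all regular points of $\Lambda$. Hence it has full volume in $\bigcup_{t\in\mathbb Q}X_t(V)$. A point of $W^s(\Lambda)$ outside this union has no regular point in its $\omega$-limit set. So it lies on the stable manifold of a singularity, which has zero volume. Thus $m(W^s(\Lambda)\setminus B(\mu))=0$.

By Lemma~\ref{l.planes}(1), $W^s(\Lambda)$ contains a neighborhood of $\Lambda$. It therefore contains the basin of every probability supported in $\Lambda$. So $B(\mu)=W^s(\Lambda)$ up to zero volume, and $\mu$ is the only physical measure supported in $\Lambda$.

\subsection{Hyperbolicity}

Fix any $\gamma$ and $E$ as in Proposition~\ref{p.arcs}. The claim above and dominated convergence give $\int_0^1(X_t)_*\mu_E\,dt=|E|\,\mu$. Hence
\begin{equation}\label{e.mu}
\int_0^1(X_t)_*\eta\,dt\le\mu .
\end{equation}
Unstable arcs consist of regular points. So, by ergodicity, $\mu$-almost every point is regular. Since $DX_tX=X\circ X_t$, recurrence shows that the exponent in the flow direction is zero. The two exponents in $E^{cu}$ have positive sum, so the other one is positive. The exponent in $E^s$ is negative. This completes the proof of Theorem~\ref{t.B}. \qed

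\section{Hyperbolic times at the scale of the vector field}\label{s.times}

We prove Proposition~\ref{p.arcs} in three steps. We first bound the derivatives of $\gamma_n=f^n\circ\gamma$ in units of $|X|$. We then select pieces of $\gamma_n$ that have bounded geometry at that scale. Last, we show that the pieces which collapse onto a singularity carry no mass in the limit. Constants may now depend on $\gamma$, and primes denote covariant derivatives in $s$.

\subsection{Distortion}

Let $P_n\in\cU$ be the plane spanned by $X(\gamma_n)$ and $\gamma_n'$. Define an orthonormal basis $(e_n,w_n)$ of $P_n$, and functions $v_n>0$, $a_n>0$ and $b_n$ of $s$, by
\[
X(\gamma_n)=v_ne_n,\qquad \gamma_n'=v_n(b_ne_n+a_nw_n).
\]
Since $X$ is bounded, \eqref{e.wedge} and Lemma~\ref{l.planes}(2) give, for every $s$,
\begin{equation}\label{e.growth}
a_n=v_n^{-2}\,|X(\gamma_n)\wedge\gamma_n'|\ge C^{-1}4^n .
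\end{equation}
Applying $Df$ to the two defining equations, we find
\begin{equation}\label{e.rec}
\log a_{n+1}=\log a_n+\varphi(e_n,w_n),\qquad b_{n+1}=b_n+a_n\,\psi(e_n,w_n),
\end{equation}
where
\[
\varphi(e,w)=\log\frac{|Df\,e\wedge Df\,w|}{|Df\,e|^2},\qquad
\psi(e,w)=\frac{\langle Df\,e,Df\,w\rangle}{|Df\,e|^2}.
\]
These are $C^1$ functions on the compact manifold of orthonormal pairs, including the pairs based at singularities. Put
\[
S_n=a_0+\dots+a_n,\qquad A_n=S_0+\dots+S_n ,
\]
so that $C^{-1}\le a_n\le S_n\le A_n$.

\begin{lemma}\label{l.dist}
For all $n$ and $s$,
\[
|\gamma_n'|\le Cv_nS_n,\quad |(\log v_n)'|+|e_n'|\le CS_n,\quad
|(\log a_n)'|\le CA_n,\quad |\gamma_n''|\le Cv_nA_n^2 .
\]
Moreover $1/A_n$ is Lipschitz, with a constant $L$ independent of $n$.
\end{lemma}

\begin{proof}
By \eqref{e.rec} we have $|b_n|\le CS_n$, which gives the first bound. The second follows, because $|(v_ne_n)'|=|(X\circ\gamma_n)'|\le C|\gamma_n'|$.

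The map induced by $f$ on $G$ is $C^1$, so Lemma~\ref{l.planes}(3) gives
\[
|P_{n+1}'|\le\tfrac12|P_n'|+C|\gamma_n'|\le\tfrac12|P_n'|+CS_n .
\]
As $S_n$ increases with $n$, we get $|P_n'|\le CS_n$, and hence $|w_n'|\le CS_n$. So the derivatives of $\varphi(e_n,w_n)$ and $\psi(e_n,w_n)$ are bounded by $CS_n$. Differentiating \eqref{e.rec} and summing,
\[
|(\log a_n)'|\le C+C\sum_{k<n}S_k\le CA_n,\qquad
|b_n'|\le C+C\sum_{k<n}a_kA_k\le CA_n^2 .
\]
The bound on $\gamma_n''$ now follows from the product rule. Finally, $A_n$ is a combination of $a_0,\dots,a_n$ with positive coefficients, so $|A_n'|\le CA_n^2$.
\end{proof}

\subsection{Pieces of bounded geometry}

Consider the compact sets
\[
H_n=\{s\in[0,1]: a_k(s)\le2^{k-n}a_n(s)\text{ for }0\le k\le n\}.
\]
There is $\theta>0$ such that, for all large $N$ and every $s$,
\begin{equation}\label{e.pliss}
\#\{n<N:s\in H_n\}\ge\theta N .
\end{equation}
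This is Pliss's argument. The number $\max_{k\le n}2^{-k}a_k(s)$ is at least $C^{-1}2^n$, by \eqref{e.growth}. It increases only at the times $n$ with $s\in H_n$, and then by a bounded factor, by \eqref{e.rec}.

Let $s\in H_n$, so that $A_n(s)\le4a_n(s)$. Let $I(s,n)$ be the closed interval with center $s$ and radius $1/(8La_n(s))\le C4^{-n}$, and assume that it lies in $[0,1]$. Since $1/A_n$ is $L$-Lipschitz, we have $A_n\le8a_n(s)$ throughout $I(s,n)$. By Lemma~\ref{l.dist}, each of the functions $a_0,\dots,a_n$ and $v_n$ then varies by a bounded factor on this interval.

Let $c:[-1,1]\to M$ be the restriction of $\gamma_n$ to $I(s,n)$, affinely reparametrized. We call $c$ a \emph{piece} of \emph{age} $n$ and \emph{size} $v=v_n(s)$. Lemma~\ref{l.dist} and the definition of $H_n$ give
\begin{gather}
C^{-1}v\le|X(c)|\le Cv,\qquad |c'|+|c''|\le Cv,\qquad |X(c)\wedge c'|\ge C^{-1}v^2,\label{e.piece}\\
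|(f^{-k}\circ c)'|\le C\,S_{n-k}(s)/a_n(s)\le C2^{-k}\qquad(0\le k\le n).\label{e.back}
\end{gather}
The \emph{lift} of $c$ is the curve $\hat c=X(c)/|X(c)|$ in the unit tangent bundle $T^1M$. By \eqref{e.piece} the lifts are uniformly Lipschitz, so they all lie in a compact space of curves.

Let $Z\subset T^1M$ be the set of unit vectors that are based at a singularity $\sigma\in\Lambda$ and are not eigenvectors of $DX(\sigma)$.

\begin{lemma}\label{l.limit}
Let $\hat c$ be a uniform limit of lifts of pieces $c_j$ whose ages tend to infinity. Then either $\hat c$ projects to an unstable arc, or $|\hat c^{-1}(Z)|>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.planes}(1), the projection $c$ of $\hat c$ lies in $\Lambda$. We may assume that the sizes $v^{(j)}$ of the pieces converge. Suppose the limit is positive. Then \eqref{e.piece} shows that $c_j\to c$ in the $C^1$ topology and that $X(c)\wedge c'\ne0$. The plane spanned by $X(c)$ and $c'$ is $E^{cu}$, again by Lemma~\ref{l.planes}(1). The bound \eqref{e.back} passes to the limit for every $k$. So $c$ is an unstable arc.

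Suppose now that $v^{(j)}\to0$. Then $c$ is constant, equal to a singularity $\sigma$. In a chart centered at $\sigma$ we have $X(q)=Qq+o(|q|)$, where $Q=DX(\sigma)$ is invertible. By \eqref{e.piece}, a subsequence of the rescaled curves $c_j/v^{(j)}$ converges in $C^1$ to a curve $\zeta$ in $T_\sigma M$ with
\[
Q\zeta\wedge\zeta'\ne0,\qquad \hat c=Q\zeta/|Q\zeta| .
\]
The set $\hat c^{-1}(Z)$ is open in $[-1,1]$. If it were empty, $\hat c$ would be constantly equal to one of the six unit eigenvectors. Then $\zeta$ would run inside the corresponding eigenline, and $Q\zeta\wedge\zeta'$ would vanish.
\end{proof}

\subsection{No mass collapses onto the singularities}

For $n$ larger than some $n_0$, the intervals $I(s,n)$ with $s\in E\cap H_n$ lie in $[0,1]$. By Vitali's covering lemma, there is a finite disjoint family $\mathcal I_n$ of them whose union $E_n$ satisfies $|E_n|\ge\frac13|E\cap H_n|$. The set $E_n$ lies within distance $C4^{-n}$ of the compact set $E$, so $|E_n\setminus E|\to0$.

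Write $\hat c_I$ for the lift of the piece defined by $I$, and set
\[
\hat\Pi_N=\frac1N\sum_{n_0<n<N}\ \sum_{I\in\mathcal I_n}\frac{|I|}2\,\delta_{\hat c_I},
\qquad
\hat\mu_N=\frac1N\sum_{n<N}(e_n)_*(\Leb|E).
\]
Along a subsequence these measures converge weakly to limits $\hat\Pi$ and $\hat\mu$. By \eqref{e.pliss}, the mass of $\hat\Pi$ is at least $\theta|E|/6$. By construction,
\[
\int\hat c_*\Leb\,d\hat\Pi_N(\hat c)=\frac1N\sum_{n_0<n<N}(e_n)_*(\Leb|E_n).
\]
Since $|E_n\setminus E|\to0$, in the limit we obtain
\begin{equation}\label{e.lifted}
\int\hat c_*\Leb\,d\hat\Pi(\hat c)\le\hat\mu .
\end{equation}

The homeomorphism $e\mapsto Df\,e/|Df\,e|$ of $T^1M$ sends $e_n$ to $e_{n+1}$, so it preserves $\hat\mu$. By \eqref{e.eigen}, the orbit of any vector of $Z$ converges to an eigenvector. So $Z$ contains no recurrent point, and Poincar\'e's recurrence theorem gives $\hat\mu(Z)=0$. By \eqref{e.lifted}, we have $|\hat c^{-1}(Z)|=0$ for $\hat\Pi$-almost every $\hat c$.

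Pieces of bounded age have mass $O(1/N)$ under $\hat\Pi_N$, so Lemma~\ref{l.limit} applies to every curve in the support of $\hat\Pi$. Hence $\hat\Pi$-almost every curve projects to an unstable arc. Projecting \eqref{e.lifted} to $M$ gives \eqref{e.dom}. This proves Proposition~\ref{p.arcs}. \qed

\section{Disintegration and support of the physical measure}\label{s.ac}

Both parts of Theorem~\ref{t.C} follow from \eqref{e.mu}.

\subsection{Absolute continuity}

Let $Y$ be a Borel set that meets each leaf $W^u$ in zero area, or each leaf $W^{uu}$ in zero length. We claim that $\mu(Y)=0$.

By \eqref{e.mu}, $\Pi$-almost every arc $c$ meets the invariant set of full measure on which the leaves are defined. Each curve $X_t\circ c$ shrinks exponentially in the past, so it lies in one leaf $W^{uu}$. The immersion $(t,s)\mapsto X_t(c(s))$ then takes its values in one leaf $W^u$. Under either hypothesis on $Y$, the set $\{(t,s):X_t(c(s))\in Y\}$ is Lebesgue null. So the orbit of $\eta$-almost every point spends zero time in $Y$. The points with this property form an invariant set. It has positive $\mu$-measure by \eqref{e.mu}, and hence full measure. Fubini's theorem now gives $\mu(Y)=0$.

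Consider a measurable family of disjoint plaques of $W^u$ or of $W^{uu}$, for instance an adapted foliated neighborhood in the sense of \cite{APPV}, and disintegrate $\mu$ along it. The Lebesgue decomposition, performed measurably on the plaques, gives a Borel subset $Y$ of their union that is null in each plaque and carries the singular parts of almost all conditional measures. A leaf contains at most countably many of the plaques, so the claim applies to $Y$. Hence the singular parts vanish.

\subsection{The support}

Take a typical arc $c$ in the support of $\Pi$. By \eqref{e.mu} it lies in the closed invariant set $\supp\mu$. The orbit of $z_*$ enters $O_c$, so by Lemma~\ref{l.open}(1) it is asymptotic to an orbit in $\supp\mu$. Therefore $\Lambda=\omega(z_*)\subset\supp\mu$. This completes the proof of Theorem~\ref{t.C}. \qed

\begin{remark}\label{r.density}
The conditional densities are positive and continuous along each unstable leaf \cite[Corollary 6.1.4]{LY85}, so they are bounded on each compact plaque. We sketch an obstruction to a bound that is independent of the plaque. Nothing above depends on this sketch.

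Take a geometric Lorenz attractor with quotient map $g(x)=\operatorname{sgn}(x)(\kappa|x|^\beta-1)$, where $\beta<1$ is close to $1$ and $\kappa(\kappa-1)^\beta=1$. Then $g^3(0^+)=0$, so there is a homoclinic loop. The corresponding inverse branch $\phi$ of $g^3$ behaves like $x^{1/\beta}$ near $0^+$. Thus, for small $0<x_1<x_2$, we have $\phi^k(x)/\phi^k(x_2)\to0$ for each $x\in[x_1,x_2)$.

Start with a family of unstable curves of positive measure that cross $x=0$, with densities bounded away from zero and infinity. Carry their parts over $\phi^k([x_1,x_2])$ around the loop $k$ times. The result is a family of curves over $[x_1,x_2]$, still of positive measure, whose conditional probabilities concentrate at $x_2$ as $k\to\infty$.
\end{remark}

\end{document}
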